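# Large Sample Properties of Maximum Entropy Balanced Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanced sampling is a standard way to use auxiliary information in surveys. Its standard errors usually come from the residual formula of Deville and Tillé (2005), which was derived heuristically for designs of maximum entropy. Is the formula correct for those designs? We show that under exact balance it can be wrong by an unbounded factor, and we find the order of the tolerance that repairs it. With $K$ balancing variables of maximal leverage $h$, the critical mean squared imbalance is of order $Kh\log(2K)$. Above this order we obtain the asymptotic variance uniformly over all outcomes, a central limit theorem, and a consistent variance estimator. These results hold for arbitrary inclusion probabilities and permit $K=o(n/\log n)$ in a sample of size $n$.

Keywords: Balanced Sampling; Conditional Poisson Sampling; Horvitz–Thompson Estimator; Maximum Entropy; Variance Estimation

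## 1. Introduction

In survey sampling, auxiliary variables are often known for every unit before the sample is drawn. A balanced design selects units with prescribed probabilities in such a way that the weighted sample reproduces the known totals (Deville and Tillé, 2004). Joint inclusion probabilities are rarely available for these designs, so inference depends on a variance approximation.

The model for such approximations is due to Hájek (1964). He studied Poisson sampling conditioned on the sample size, which is the fixed-size design of maximum entropy (Chen, Dempster and Liu, 1994). He proved asymptotic normality and a variance formula that holds uniformly over outcomes. Berger (1998) extended normality to designs that are asymptotically close to this one.

Deville and Tillé (2005) proposed the analogous formula for several balancing variables. They viewed the maximum entropy balanced design as Poisson sampling conditioned on the balancing equations, and computed the conditional variance as if the estimators were jointly Gaussian. The result is a weighted sum of squared regression residuals. However, the conditioning event has vanishing probability, so joint asymptotic normality does not justify this step. To our knowledge, whether the formula holds for general balancing variables has remained open.

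Existing theory avoids the difficulty in several ways. Fuller (2009) rejects poorly balanced samples, with a fixed number of variables and an acceptance probability that does not vanish. This changes the inclusion probabilities. For the parallel procedure in experiments (Morgan and Rubin, 2012; Li, Ding and Rubin, 2018), Wang and Li (2022) let the imbalance vanish, generally with $o(\log n)$ variables. Breidt and Chauvet (2011) and Harshaw et al. (2024) use the martingale structure of particular algorithms, which are not constructed to maximize entropy.

We study the maximum entropy design itself, subject to exact inclusion probabilities and a bound $a$ on the expected Mahalanobis imbalance. The choice $a=\infty$ gives Hájek's design, and $a=0$ gives the design of Deville and Tillé. When $a$ is of larger order than $Kh\log(2K)$, we show that the variance is asymptotically an explicit convex combination of their two formulas, and that Wald intervals are valid. When $a$ is below a small multiple of this order, both conclusions can fail. In particular, they can fail under exact balance on a single variable.

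Our setting parallels the analysis of matching for balance by Wang and Zubizarreta (2019). They treat a discrete selection of units as a set of weights and require aggregate balance on a growing set of basis functions, up to a tolerance. The tolerance is large enough to absorb integer rounding, but small enough to remove the part of the error that the basis explains. Our tolerance plays a similar role in probability samples. The remaining part of the error needs a new argument, because survey outcomes are fixed and the only randomness is that of the constrained selection.

Section 2 defines the design and the estimator. Section 3 gives the positive results, and Section 4 shows that the order of the tolerance is sharp. Section 5 discusses what is left open. Complete proofs are in the Supplementary Materials.

## 2. Sampling for aggregate covariate balance

Consider a population of $N$ units with fixed covariates $X_i$ and fixed outcomes $Y_i$. We are given inclusion probabilities $\pi_i\in(0,1)$ whose sum $n$ is an integer. Let $Z_i\in\{0,1\}$ indicate selection. We estimate the total $\mu=\sum_iY_i$ by the Horvitz–Thompson estimator
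$$\hat\mu=\sum_{i=1}^NZ_iy_i,\qquad y_i=Y_i/\pi_i .$$
Write $d_i=\pi_i(1-\pi_i)$ and $D=\sum_id_i$. The Euclidean norm is denoted by $|\cdot|$.

Let $B=(B_1,\dots,B_K)^\top$ be a vector of $K\ge1$ functions of the covariates. Let $x_i\in\mathbb R^K$ be the affine standardization of $B(X_i)/\pi_i$ that satisfies
$$\sum_id_ix_i=0,\qquad \sum_id_ix_ix_i^\top=I_K .$$
It exists once redundant functions are removed. For a sample $z$ of size $n$, the quantity
$$M(z)=\Big|\sum_i(z_i-\pi_i)x_i\Big|^2$$
is the squared Mahalanobis distance between $\sum_iz_iB(X_i)/\pi_i$ and $\sum_iB(X_i)$.

For $a\in[0,\infty]$, the *maximum entropy balanced design* is the distribution $p$ on $\{0,1\}^N$ that solves
$$
\begin{aligned}
\text{max.}\quad&-\textstyle\sum_zp(z)\log p(z) &&(2.1)\\
\text{s.t.}\quad&p(z)=0\ \text{ unless }\textstyle\sum_iz_i=n, &&(2.2)\\
&\mathbb E_pZ_i=\pi_i,\quad i=1,\dots,N, &&(2.3)\\
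&\mathbb E_pM(Z)\le a. &&(2.4)
\end{aligned}
$$
Constraint (2.2) fixes the sample size, and (2.3) makes $\hat\mu$ unbiased. Constraint (2.4) imposes aggregate balance. For comparison, independent selection gives $\mathbb EM=K$. The objective is strictly concave, so the solution is unique whenever the program is feasible.

The variance formulas of Hájek and of Deville and Tillé are, respectively,
$$V_H=\min_{b_0}\sum_id_i(y_i-b_0)^2,\qquad V_B=\min_{b_0,b}\sum_id_i(y_i-b_0-x_i^\top b)^2 .$$
Write $y_i=b_0+x_i^\top b+e_i$ for the second regression. Then $V_B=\sum_id_ie_i^2$ and $V_H=V_B+|b|^2$, and
$$\hat\mu-\mu=b^\top\sum_i(Z_i-\pi_i)x_i+\sum_i(Z_i-\pi_i)e_i. \tag{2.5}$$
The balance constraint controls the first term. The question is whether it leaves the second term undisturbed. With $\alpha=\min(1,a/K)$, define
$$V_a=(1-\alpha)V_B+\alpha V_H=V_B+\alpha|b|^2 .$$

Let $\hat V_H$ and $\hat V_B$ be the same minima with $d_i$ replaced by $Z_i(1-\pi_i)$, and let $\hat V_a=(1-\alpha)\hat V_B+\alpha\hat V_H$. This estimator uses only the sampled outcomes.

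## 3. Asymptotic properties of balanced sampling

We consider a sequence of populations along which all the quantities above may vary. Two conditions are needed, one on the design and one on the outcomes. Let $h=\max_i|x_i|^2$.

**Assumption 1.** The balancing variables and the tolerance satisfy:

1. $h\log(2K)\to0$;
2. $Kh\log(2K)/a\to0$.

Assumption 1.1 prevents any unit from dominating the balancing variables. Since $h\ge K/D$, it implies Hájek's condition $D\to\infty$. The usual sieve condition $\max_i|D^{1/2}x_i|=O(K^{1/2})$ gives $h\asymp K/D$, and $D\asymp n$ when the $\pi_i$ are bounded away from one. In that case Assumption 1 becomes
$$K=o(n/\log n),\qquad a\gg K^2\log(2K)/n .$$
We impose no lower bound on the inclusion probabilities or the sampling fraction. The balancing variables may be discrete or continuous.

**Assumption 2.** $V_a>0$ and, for every $\eta>0$,
$$V_a^{-1}\sum_id_ie_i^2\,1\{|e_i|>\eta V_a^{1/2}\}\to0 .$$

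Assumption 2 is the Lindeberg condition for the residuals. It is not needed for the variance formula.

**Theorem 3.1.** *Under Assumption 1, program (2.1)–(2.4) is eventually feasible, and its solution satisfies*
$$\sup_{Y\in\mathbb R^N:\,V_a>0}\left|\frac{\operatorname{Var}(\hat\mu)}{V_a}-1\right|\to0 .$$
*If Assumption 2 also holds, then*
$$\frac{\hat\mu-\mu}{V_a^{1/2}}\xrightarrow{d}\mathcal N(0,1),\qquad \frac{\hat V_a}{V_a}\xrightarrow{p}1 .$$

**Proof sketch.** The solution has the form $p(z)\propto\exp\{\lambda^\top z-\beta M(z)/2\}$, where $\lambda$ is known only implicitly. We draw two independent samples and condition on $Z+Z'$. This removes $\lambda$ and leaves a symmetric distribution of signs on the units where the samples differ.

The characteristic function of these signs is an integral of a product of cosines. The main difficulty is that the integrand can have many peaks away from the origin. We maximize its absolute mass over all phase shifts. At the maximizing shift the mass has Gaussian tails, and Prékopa's theorem compares it with the mass of the central peak. It follows that the other peaks are negligible.

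This gives the variance and the normal limit of $y^\top(Z-Z')$. Cramér's decomposition theorem then gives the normal limit of $y^\top Z$. The details are in Section A. $\square$

Theorem 3.1 identifies the role of each term in (2.5). The variance of the first is multiplied by $\alpha$, and that of the second is asymptotically unchanged. Under Assumption 1.1 we can choose $a$ so that Assumption 1.2 holds and $\alpha\to0$. Then $\operatorname{Var}(\hat\mu)/V_B\to1$ whenever $V_H=O(V_B)$, which is the approximation of Deville and Tillé.

The theorem also gives an optimality property. Suppose that the $Y_i$ are independent with means $f_i$ and variances $s_i^2$. The expected design variance is
$$\sum_i(\pi_i^{-1}-1)s_i^2+\operatorname{Var}\Big(\sum_iZ_if_i/\pi_i\Big).$$
The first term is the lower bound of Godambe and Joshi (1965). The second is asymptotic to $V_a$ evaluated at $Y=f$. The bound is therefore attained when the basis approximates $f$ well enough and $\alpha$ is small enough. This is the survey counterpart of the efficiency result of Wang and Zubizarreta (2019).

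Several parts of the proof have antecedents. Duplicating a spin system is a classical device (Lebowitz, 1974). Bounding tails by comparing shifted masses is in the spirit of Banaszczyk (1993), where positivity of a Fourier transform places the maximum at zero. That positivity is unavailable here. Barvinok and Hartigan (2010) localize Fourier integrals for maximum entropy distributions under conditions on integer constraint matrices, and our matrix symmetrization follows Rudelson (1999). Finally, the design is an Ising model with a repulsive interaction. Mikulincer and Sohn (2025) and Guo, Spielman and Zhang (2026) study mixing and vector balancing for related models.

## 4. Failure under tighter balance

We now show that Assumption 1.2 has the right order, including its logarithm.

**Theorem 4.1.** *Let $N\to\infty$ through multiples of 8, with $\pi_i=1/2$. Suppose that either $K$ is fixed, or $K\to\infty$ and $K\le N^{1-\gamma}$ for a fixed $\gamma\in(0,1)$. There are populations with $|Y_i|\le1$, $|B_k(X_i)|\le1$ and $h=O(K/N)$, and a constant $c>0$, such that the following hold for every sequence*
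$$0\le a\le cKh\log(2K).$$

1. *For large $N$ the program is feasible, and Assumptions 1.1 and 2 hold.*
2. $\operatorname{Var}(\hat\mu)/V_a\to\infty$.
3. *If $K\to\infty$ or $a=0$, then $\Pr(|\hat\mu-\mu|\le A\hat V_a^{1/2})\to0$ for every fixed $A$.*

*The constant depends only on $K$ in the first case and only on $\gamma$ in the second.*

The construction uses parity. The $k$th imbalance is proportional to $s_k-t$, where $s_k$ is always an odd integer and $t$ is a multiple of the estimation error. Under simple random sampling, $t$ is close to zero. Under exact balance, $t$ must be odd, so the error is large.

A tolerance that exceeds the rounding error in each equation does not yet remove this effect. If each equation has slack $\ell$, it still favors odd values of $t$ by a factor $1+\exp(-\Theta(\ell^2))$. These factors multiply over the $K$ equations, and their product is negligible only once $\ell^2$ exceeds a multiple of $\log K$. Section B makes this argument precise.

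## 5. Concluding Remarks

We have extended Hájek's theory from one constraint to a growing set of balance constraints. The residual variance formula is false in general for exactly balanced designs of maximum entropy. It becomes valid with a tolerance that is negligible compared with the imbalance of an unrestricted sample, provided that this tolerance is of larger order than $Kh\log(2K)$.

Three questions are outside these results. First, our tolerance bounds the imbalance in mean square, and a positive bound imposed on every sample defines a different design. Second, Theorem 4.1 does not show that the logarithm is needed when $K=N^{1-o(1)}$. Third, we have not studied how to draw from the design, or how closely the cube method approximates it.

## References

Banaszczyk, W. (1993). New bounds in some transference theorems in the geometry of numbers. *Math. Ann.* 296, 625–635.

Barvinok, A. and Hartigan, J. A. (2010). Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. *Adv. Appl. Math.* 45, 252–289.

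Berger, Y. G. (1998). Rate of convergence to normal distribution for the Horvitz–Thompson estimator. *J. Statist. Plann. Inference* 67, 209–226.

Breidt, F. J. and Chauvet, G. (2011). Improved variance estimation for balanced samples drawn via the cube method. *J. Statist. Plann. Inference* 141, 479–487.

Chen, X.-H., Dempster, A. P. and Liu, J. S. (1994). Weighted finite population sampling to maximize entropy. *Biometrika* 81, 457–469.

Cramér, H. (1936). Über eine Eigenschaft der normalen Verteilungsfunktion. *Math. Z.* 41, 405–414.

Deville, J.-C. and Tillé, Y. (2004). Efficient balanced sampling: the cube method. *Biometrika* 91, 893–912.

Deville, J.-C. and Tillé, Y. (2005). Variance approximation under balanced sampling. *J. Statist. Plann. Inference* 128, 569–591.

Fuller, W. A. (2009). Some design properties of a rejective sampling procedure. *Biometrika* 96, 933–944.

Godambe, V. P. and Joshi, V. M. (1965). Admissibility and Bayes estimation in sampling finite populations, I. *Ann. Math. Statist.* 36, 1707–1722.

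Guo, H., Spielman, D. A. and Zhang, X. (2026). Subgaussian vector balancing by an Ising model. arXiv:2610.18639.

Hájek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. *Ann. Math. Statist.* 35, 1491–1523.

Harshaw, C., Sävje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram–Schmidt walk design. *J. Amer. Statist. Assoc.* 119, 2934–2946.

Lebowitz, J. L. (1974). GHS and other inequalities. *Comm. Math. Phys.* 35, 87–92.

Ledoux, M. (2001). *The Concentration of Measure Phenomenon.* American Mathematical Society.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment–control experiments. *Proc. Natl. Acad. Sci.* 115, 9157–9162.

Mikulincer, D. and Sohn, Y. (2025). Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation. arXiv:2512.22803.

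Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. *Ann. Statist.* 40, 1263–1282.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 335–343.

Rudelson, M. (1999). Random vectors in the isotropic position. *J. Funct. Anal.* 164, 60–72.

Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 1–230.

Vershynin, R. (2018). *High-Dimensional Probability.* Cambridge University Press.

Wang, Yixin and Zubizarreta, J. R. (2019). Large sample properties of matching for balance. arXiv:1905.11386.

Wang, Yuhao and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. *Ann. Statist.* 50, 3439–3465.

# Supplementary Materials

## A. Proof of Theorem 3.1

In this section $c$ and $C$ are positive absolute constants that may change between occurrences, and $\|\cdot\|$ is the operator norm. The lemmas hold along every sequence satisfying their hypotheses, so their error terms are uniform. We use four published results.

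- **(F1)** A marginal of a log-concave function is log-concave (Prékopa, 1973).
- **(F2)** Let a probability density on a convex subset of a Euclidean space be $e^{-U}$, with $U-|\cdot|^2/2$ convex. Every $L$-Lipschitz function $f$ satisfies $\mathbb Ee^{f-\mathbb Ef}\le e^{L^2/2}$ and $\operatorname{Var}f\le L^2$ (Ledoux, 2001).
- **(F3)** Let a symmetric random vector $\sigma$ satisfy $\mathbb Ee^{y^\top\sigma}\le Ce^{C|y|^2}$ for all $y$. For symmetric $k\times k$ matrices $A_i$,
$$\mathbb E\Big\|\sum_i\sigma_iA_i\Big\|\le C'\Big\{\log(2k)\Big\|\sum_iA_i^2\Big\|\Big\}^{1/2},$$
where $C'$ depends only on $C$. This combines Talagrand's comparison inequality (Vershynin, 2018, Section 8.6) with the bound for Gaussian matrix series (Tropp, 2015, Theorem 4.1.1).
- **(F4)** If the sum of two independent random variables is normal, then each is normal or constant (Cramér, 1936).

### A.1 Localizing a product of cosines

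Let $m$ be even and let $v_1,\dots,v_m\in\mathbb R^k$ satisfy $|v_i|^2\le\varepsilon$. In this subsection we assume
$$\sum_iv_i=0,\qquad m\varepsilon\ge1,\qquad \tau:=\{\varepsilon\log(2k)\}^{1/4}\to0. \tag{A.1}$$
For $\omega=(\varphi,\theta)\in\mathbb R\times\mathbb R^k$, put $u_i=u_i(\omega)=\varphi+v_i^\top\theta$. Let $d\kappa=e^{-|\theta|^2/2}\,d\varphi\,d\theta$ on $[-\pi/2,\pi/2]\times\mathbb R^k$.

The set $\mathcal B=\{\omega:\max_i|u_i|\le\tau\}$ is convex and symmetric. On it $|\varphi|\le\tau$, because $\varphi$ is the average of the $u_i$. With $\rho(t)=\max(|\cos t|,1/2)$, define
$$Q=\int_{\mathcal B}\prod_i\cos u_i\,d\kappa,\qquad \Phi=\max_{w\in\mathbb R^m}\int\prod_i\rho(u_i+w_i)\,d\kappa .$$
The maximum exists by continuity and periodicity.

**Lemma 1.** *Under (A.1), eventually $\Phi\le9Q$. Moreover, if $|w|=O(1)$, $|w|_\infty\le\pi/8$ and $|\theta_0|=O(1)$, then*
$$\int_{\mathcal B^c}e^{\theta_0^\top\theta}\prod_i\rho(u_i+w_i)\,d\kappa=o(Q).$$

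**Proof.** *Step 1: a majorant.* There are constants $\tau_0,c_1\in(0,1/2)$ and an even $C^2$ function $g\ge0$ such that
$$e^{-g}\ge\rho,\qquad g=-\log\cos\ \text{on }[-\tau_0,\tau_0],\qquad g''\ge2c_1\ \text{on }[-\tfrac52,\tfrac52],\qquad g''\ge-C .$$

To construct it, take an even $g_0$ with $g_0(0)=0$. Let $g_0''$ be continuous, equal to $\sec^2$ on $[-\tau_0,\tau_0]$, equal to $2c_1$ outside $[-2\tau_0,2\tau_0]$, and between these two elsewhere. Then $g_0\le-\log\rho$ on $[-1,1]$. On $[1,3]$ the function $-\log\rho$ is bounded away from zero, so the inequality extends to $[-3,3]$ when $\tau_0$ and $c_1$ are small. Multiply $g_0$ by a smooth even cutoff that equals one on $[-5/2,5/2]$ and vanishes outside $[-3,3]$.

*Step 2: restriction to a convex set.* Translating $\theta$ only changes the shift $w$. Hence, for all $w$ and $\theta_0$,
$$\int e^{\theta_0^\top\theta}\prod_i\rho(u_i+w_i)\,d\kappa\le e^{|\theta_0|^2/2}\,\Phi. \tag{A.2}$$

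Let $\mathcal L\subset\mathbb R^m$ be any subspace of dimension at most $k+5$ that contains the range of $u$. Let $\ell_i$ be the diagonal entries of the orthogonal projection onto $\mathcal L$. Then $\sum_i\ell_i\le k+5$, and $\zeta_i^2\le\ell_i|\zeta|^2$ for $\zeta\in\mathcal L$. For a small absolute constant $\eta$, define the symmetric convex set
$$\mathcal C=\Big\{\theta:\sum_i\ell_i\big(|v_i^\top\theta|-\tfrac14\big)_+\le\eta\Big\}.$$
Use $t_+\le e^{t/(4\varepsilon)}$ and apply (A.2) with $\theta_0=\pm v_i/(4\varepsilon)$. Markov's inequality gives, for every $w$,
$$\int_{\theta\notin\mathcal C}\prod_i\rho(u_i+w_i)\,d\kappa\le\frac{2(k+5)}{\eta}e^{-1/(32\varepsilon)}\,\Phi=o(\Phi). \tag{A.3}$$

*Step 3: concentration on that set.* Let $w\in\mathcal L$, and let $I\subset[-\pi/2,\pi/2]$ be a symmetric interval with $\sup I+|w|_\infty\le2$. On $I\times\mathcal C\times[-1,1]$, define the even function
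$$\Psi(\omega,t)=\sum_ig(u_i+tw_i)-\tfrac{c_1}{2}|u+tw|^2 .$$
An argument of $g$ can leave $[-5/2,5/2]$ only if $|v_i^\top\theta|>1/2$. On $\mathcal C$, the $\ell_i$ of such indices sum to at most $4\eta$. In a direction that changes $u+tw$ by $\zeta\in\mathcal L$, the second derivative of $\Psi$ is therefore at least $(c_1-C\eta)|\zeta|^2$. We fix $\eta$ so that $\Psi$ is convex.

Put $q(\omega)=|\theta|^2+c_1|u|^2$ and $\Lambda_i=\sup_{\omega\ne0}u_i^2/q(\omega)$. Since $|u|^2\ge m\varphi^2$ and $m\varepsilon\ge1$, we have $\Lambda_i\le C\varepsilon$. Taking a trace gives $\sum_i\Lambda_i\le(k+1)/c_1$.

For any $\omega_1$, the function
$$J(t)=\int_{I\times\mathcal C}\exp\{-\Psi(\omega,t)-q(\omega-t\omega_1)/2\}\,d\omega$$
is even, and it is log-concave by (F1). Thus
$$J(1)\le J(0)\le R:=\int_{\theta\in\mathcal C}e^{-\sum_ig(u_i)}\,d\kappa .$$

Let $\omega_w$ minimize $|\theta|^2+c_1|u+w|^2$. This quadratic is at least $q(\omega-\omega_w)$. Setting $\omega=0$ gives $q(\omega_w)\le c_1|w|^2$, and so $|u_i(\omega_w)|\le\Lambda_i^{1/2}|w|$. For real $s$, completing the square gives an $\omega_1$ such that
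$$-\tfrac12q(\omega-\omega_w)+su_i(\omega)=-\tfrac12q(\omega-\omega_1)+su_i(\omega_w)+\tfrac12s^2\Lambda_i .$$
Consequently,
$$\int_{I\times\mathcal C}e^{su_i-\sum_jg(u_j+w_j)}\,d\kappa\le R\exp\big(|s|\Lambda_i^{1/2}|w|+s^2\Lambda_i/2\big). \tag{A.4}$$

If $|w|=O(1)$, then eventually $\Lambda_i^{1/2}|w|\le\tau/2$. Take $s=\pm\tau/(2\Lambda_i)$, sum over $i$, and use $e^{-2x}\le e^{-x}/x$ for $x>0$. We obtain
$$\int_{(I\times\mathcal C)\setminus\mathcal B}e^{-\sum_jg(u_j+w_j)}\,d\kappa\le2R\sum_ie^{-\tau^2/(8\Lambda_i)}\le\frac{CRk}{\tau^2}(2k)^{-c/\tau^2}=o(R). \tag{A.5}$$
With $w=0$ and $I=[-\pi/2,\pi/2]$, this gives $R\le Q+o(R)$. Hence eventually $R\le2Q$, for every choice of $\mathcal L$.

*Step 4: the maximizing shift.* Let $w^*$ attain $\Phi$. Divide $[-\pi/2,\pi/2]$ into four equal intervals with centers $\varphi_1,\dots,\varphi_4$. Let $w^{(j)}\in[-\pi/2,\pi/2]^m$ agree with $w^*+\varphi_j\mathbf 1$ modulo $\pi$, and choose $\mathcal L$ to contain these four vectors.

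Apply (A.4) to each $w^{(j)}$ with $s=0$ and $I=[-\pi/8,\pi/8]$. By periodicity of $\rho$ and (A.3), we get $\Phi\le4R+o(\Phi)$. Thus eventually $\Phi\le9Q$.

For the second claim, choose $\mathcal L$ to contain $w$ and take $I=[-\pi/2,\pi/2]$. Equations (A.3) and (A.5) give the claim when $\theta_0=0$. The general case follows from the Cauchy–Schwarz inequality and (A.2). $\square$

### A.2 Balanced random signs

Let $m$ be even and let $v_i\in\mathbb R^k$ satisfy $|v_i|^2\le\varepsilon$, without assuming (A.1). Let $\sigma$ be distributed on $\{\sigma\in\{\pm1\}^m:\sum_i\sigma_i=0\}$ with
$$\Pr(\sigma)\propto\exp\Big(-\tfrac12\Big|\sum_i\sigma_iv_i\Big|^2\Big). \tag{A.6}$$
Define $W(y)=\min_\omega\{|y-u(\omega)|^2+|\theta|^2\}$.

**Lemma 2.** *Suppose that $\varepsilon\log(2k)\to0$.*

1. *Eventually, for all even $m$ and all $y$, we have $\mathbb E(y^\top\sigma)^2\le CW(y)\le C|y|^2$ and $\mathbb Ee^{y^\top\sigma}\le Ce^{C|y|^2}$.*
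2. *If $m\to\infty$, then $\mathbb E(y^\top\sigma)^2=\{1+o(1)\}W(y)$, uniformly in $y$.*
3. *If $m\to\infty$ and $y=r'+u(\varphi',\theta')$ with $|r'|+|\theta'|=O(1)$ and $|r'|_\infty\to0$, then $\mathbb Ee^{\mathrm iy^\top\sigma}-e^{-W(y)/2}\to0$.*

**Proof.** First let $m\to\infty$. Subtracting the mean of the $v_i$ changes neither (A.6) nor $W$, and multiplies $\varepsilon$ by at most four. We may then reduce $k$ to $\min(k,m)$ and increase $\varepsilon$ to $\max(\varepsilon,1/m)$. So we may assume (A.1).

Since $\sum_i\sigma_i$ is even, Fourier inversion gives
$$\mathbb Ee^{\mathrm iy^\top\sigma}=\frac{F(y)}{F(0)},\qquad F(y)=\int\prod_i\cos(u_i+y_i)\,d\kappa,\qquad y\in\mathbb C^m .$$
Lemma 1 gives $F(0)=Q\{1+o(1)\}$. For real $s,t$, the identity $|\cos(s+\mathrm it)|^2=\cos^2s+\sinh^2t$ implies
$$|\cos(s+\mathrm it)|\le\rho(s)\cosh(2t)\le\rho(s)e^{2t^2}. \tag{A.7}$$
Therefore $\mathbb Ee^{y^\top\sigma}\le e^{2|y|^2}\Phi/F(0)\le Ce^{2|y|^2}$ for real $y$.

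Now let $y$ be real, let $\omega_0=(\varphi_0,\theta_0)$ attain $W(y)$, and put $r=y-u(\omega_0)$. The normal equations say that $r^\top u(\omega)=\theta_0^\top\theta$ for all $\omega$. The product of cosines has period $\pi$ in $\varphi$, because $m$ is even. Translating $\omega$ by $\zeta\omega_0$ therefore gives
$$F(\zeta y)=e^{-\zeta^2|\theta_0|^2/2}\int e^{\zeta\theta_0^\top\theta}\prod_i\cos(u_i+\zeta r_i)\,d\kappa. \tag{A.8}$$
This holds for real $\zeta$, and for complex $\zeta$ by analytic continuation.

Let $\nu$ be the probability measure on $\mathcal B$ proportional to $\prod_i\cos u_i\,d\kappa$. The part of the integral in (A.8) over $\mathcal B$ equals $Q\,G(\zeta)$, where
$$G(\zeta)=\mathbb E_\nu\prod_i\frac{e^{\zeta r_iu_i}\cos(u_i+\zeta r_i)}{\cos u_i}.$$
The measure $\nu$ satisfies (F2) for the norm $(|\theta|^2+|u|^2)^{1/2}$. The function $f=\sum_ir_i(u_i-\tan u_i)$ is odd, and on $\mathcal B$ it is Lipschitz in this norm with constant $|r|\tan^2\tau$. When $|r|=O(1)$, it follows that
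$$\mathbb E_\nu f^2\to0,\qquad \mathbb E_\nu e^f\to1. \tag{A.9}$$

For part 2, the case $W(y)=0$ is trivial, since $y$ is then constant. Otherwise scale $y$ so that $W(y)=|r|^2+|\theta_0|^2=1$. By (A.7) and Lemma 1, the part of the integral in (A.8) over $\mathcal B^c$ is $o(Q)$, uniformly in $|\zeta|\le1/4$. By Cauchy's estimate, so is its second derivative at zero. Hence
$$\mathbb E(y^\top\sigma)^2=|\theta_0|^2-G''(0)+o(1)=|\theta_0|^2+\mathbb E_\nu\Big(\sum_ir_i^2\sec^2u_i-f^2\Big)+o(1)=1+o(1).$$

For part 3, put $\omega'=(\varphi',\theta')$. The objective defining $W(y)$ is $O(1)$ at $\omega'$. Thus $W(y)=O(1)$ and $q(\omega'-\omega_0)=O(1)$. Since $\Lambda_i\le C\varepsilon$, we have $|r-r'|_\infty\to0$, and so $|r|_\infty\to0$.

By Taylor's theorem, the logarithm of the product in $G(1)$ is $f-|r|^2/2+o(1)$, uniformly on $\mathcal B$. Then (A.9) gives $G(1)=e^{-|r|^2/2}+o(1)$. Equation (A.8) and Lemma 1 complete part 3.

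These arguments prove part 1 for all $m$ above an absolute constant $m_0$. For $m\le m_0$, use $|y^\top\sigma|\le m^{1/2}|r|+m\varepsilon^{1/2}|\theta_0|\le CW(y)^{1/2}$. $\square$

### A.3 Two independent samples

We return to the population and impose Assumption 1. Fix $0\le\beta\le2K/a$, and consider any distribution on samples of size $n$ of the form
$$p(z)\propto\exp\{\lambda^\top z-\beta M(z)/2\},\qquad\lambda\in\mathbb R^N. \tag{A.10}$$
Let $Z,Z'$ be independent draws from $p$. Put $T=\{i:Z_i\ne Z_i'\}$ and $\sigma=Z-Z'$.

By the parallelogram identity, $M(Z)+M(Z')$ is a function of $Z+Z'$ plus $|\sum_i\sigma_ix_i|^2/2$. Given $Z+Z'$, the signs $(\sigma_i)_{i\in T}$ therefore have distribution (A.6), with
$$v_i=(\beta/2)^{1/2}x_i .$$
Lemma 2 applies with $\varepsilon=(1+\beta)h$ and $k=K$.

Write $\tilde x_i=(D^{-1/2},x_i^\top)^\top$ and $A_i=\tilde x_i\tilde x_i^\top$. Then $\sum_id_iA_i=I$ and $|\tilde x_i|^2\le2h$. Define
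$$H=\sum_{i\in T}A_i,\qquad \mathcal G=\{\|H-2I\|\le1\}.$$

**Lemma 3.** *Let $p$ have the form (A.10), with marginals $p_i$, and put $\delta_i=p_i(1-p_i)$. The following hold uniformly in $\lambda$ and $\beta$.*

1. *Eventually, $\operatorname{Var}(y^\top Z)$ and $\operatorname{Var}(\sum_{i\in T}y_i)$ are at most $C\sum_i\delta_iy_i^2$ for all $y$.*
2. *If $\|\sum_i\delta_iA_i\|=O(1)$, then $\mathbb E\|H-\mathbb EH\|\to0$. Also, $\mathbb E\|\sum_ic_i(Z_i-p_i)A_i\|\to0$ uniformly over $|c_i|\le1$.*
3. *If $p_i=\pi_i$ for all $i$, then $\Pr(\mathcal G^c)\to0$ and $\max_i\Pr(\mathcal G^c\mid i\in T)\to0$.*

**Proof.** By Lemma 2.1,
$$\operatorname{Var}(y^\top Z)=\tfrac12\mathbb E(y^\top\sigma)^2\le C\,\mathbb E\sum_{i\in T}y_i^2=2C\sum_i\delta_iy_i^2 .$$
We also have the identity
$$1\{i\in T\}-2\delta_i=(1-2Z_i')(Z_i-p_i)+(1-2p_i)(Z_i'-p_i). \tag{A.11}$$
Apply the preceding bound to each term, conditioning on $Z'$ for the first. This proves part 1.

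For part 2, Jensen's inequality, Lemma 2.1 and (F3) give
$$\mathbb E\Big\|\sum_ic_i(Z_i-p_i)A_i\Big\|\le\mathbb E\Big\|\sum_{i\in T}c_i\sigma_iA_i\Big\|\le C\{h\log(2K)\,\mathbb E\|H\|\}^{1/2},$$
where we used $A_i^2\preceq2hA_i$. By (A.11), the quantity $\Delta=\mathbb E\|H-\mathbb EH\|$ then satisfies
$$\Delta\le C\{h\log(2K)(\|\mathbb EH\|+\Delta)\}^{1/2}.$$
Since $\mathbb EH=2\sum_i\delta_iA_i$ is bounded, $\Delta\to0$. Both claims follow.

The first claim of part 3 is now immediate. For the second, fix $i$ and let $p'$ be the equal mixture of $p(\cdot\mid Z_i=0)$ and $p(\cdot\mid Z_i=1)$. It has the form (A.10) with a different $\lambda_i$, and $p\le2p'$. Denote its marginals by $p_j'$, and put $\Gamma=\sum_jp_j'(1-p_j')A_j$.

For a unit vector $\xi$, let $w_j=\operatorname{sign}(\pi_j-p_j')(\tilde x_j^\top\xi)^2$. Part 1 gives
$$|1-\xi^\top\Gamma\xi|\le\sum_jw_j(\pi_j-p_j')\le2\,\mathbb E_{p'}\Big|\sum_jw_j(Z_j-p_j')\Big|\le C(h\,\xi^\top\Gamma\xi)^{1/2}.$$
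Thus $\|\Gamma-I\|\le Ch^{1/2}$, and part 2 gives $\Pr_{p'\otimes p'}(\mathcal G^c)\to0$.

The conditional law of $(Z,Z')$ given $i\in T$ is the same under $p\otimes p$ and $p'\otimes p'$. Under the latter, the event $i\in T$ has probability $1/2$. Hence $\Pr(\mathcal G^c\mid i\in T)\le2\Pr_{p'\otimes p'}(\mathcal G^c)\to0$. $\square$

### A.4 Completion of the proof

For $\beta\ge0$, let $p_\beta$ maximize entropy minus $\beta\,\mathbb EM/2$, subject to (2.2) and (2.3). The vector $(\pi_i)$ lies in the relative interior of the convex hull of the samples of size $n$. So the feasible set contains a design of full support. The maximizer then has full support and, by Lagrange multipliers, has the form (A.10). Compactness and uniqueness make $p_\beta$ continuous in $\beta$.

*Variance under $p_\beta$.* Let $\beta\le2K/a$, and define
$$S(y)=V_B+\frac{|b|^2}{1+\beta},\qquad r_i=e_i+\frac{x_i^\top b}{1+\beta},\qquad \theta_*=\frac{(2\beta)^{1/2}\,b}{1+\beta}.$$
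Direct calculation gives $y=r+u(b_0,\theta_*)$ and
$$2\sum_id_ir_i^2+|\theta_*|^2=2S(y),\qquad 2\sum_id_ir_iu_i(\omega)=\theta_*^\top\theta\ \text{ for all }\omega. \tag{A.12}$$

Let $W_T$ denote $W(y)$ computed on the units in $T$. Put
$$U_T=\sum_{i\in T}r_i^2+|\theta_*|^2,\qquad \xi_T=\sum_i(1\{i\in T\}-2d_i)\,r_i\tilde x_i .$$
By (A.12), the objective defining $W_T$ takes at $(b_0,\theta_*)+\omega$ the value
$$U_T-2\xi_T^\top\tilde\omega+\tilde\omega^\top H\tilde\omega+|\theta|^2,\qquad \tilde\omega=\big(D^{1/2}\varphi,\ (\beta/2)^{1/2}\theta\big).$$
Thus $W_T\le U_T$ always. On $\mathcal G$ we have $H\succeq I$, and so
$$W_T\ge U_T-|\xi_T|^2. \tag{A.13}$$
The first diagonal entry of $H$ is $|T|/D$, so $|T|\ge D\to\infty$ on $\mathcal G$.

Equation (A.12) and Lemma 3 give, uniformly in $y$,
$$\mathbb EU_T=2S(y),\qquad \mathbb E|\xi_T|^2\le ChS(y),\qquad \mathbb E(U_T1_{\mathcal G^c})=o\{S(y)\}.$$
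Condition on $Z+Z'$, and use Lemma 2.2 on $\mathcal G$ and Lemma 2.1 on $\mathcal G^c$. We conclude that
$$\operatorname{Var}(y^\top Z)=\tfrac12\mathbb E(y^\top\sigma)^2=\{1+o(1)\}S(y), \tag{A.14}$$
uniformly in $y$ and $\beta\le2K/a$.

*The solution of the program.* Applying (A.14) to each coordinate of $x_i$ gives
$$\mathbb E_{p_\beta}M=\{1+o(1)\}K/(1+\beta).$$
If $\mathbb E_{p_0}M\le a$, then $p_0$ solves (2.1)–(2.4), and we take $\beta=0$. Otherwise, the expectation is eventually below $a$ at $\beta=2K/a$, so it equals $a$ at some smaller $\beta$. By its definition, this $p_\beta$ has at least the entropy of every feasible design.

In both cases $(1+\beta)^{-1}=\{1+o(1)\}\alpha$. Therefore $S(y)=\{1+o(1)\}V_a$ uniformly in $y$, which proves the first claim of the theorem.

*Normality.* Scale $y$ so that $V_a=1$. By Assumption 2, there is a sequence $\eta\to0$ such that $e_i^>=e_i1\{|e_i|>\eta\}$ satisfies $\sum_id_i(e_i^>)^2\to0$.

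Replace $y$ by $y-e^>$. By Lemma 3.1, this changes $\hat\mu-\mu$ by $o_p(1)$. It changes the seminorm $S^{1/2}$ by $o(1)$. The fitted values of $e^>$ are bounded by $\{2h\sum_id_i(e_i^>)^2\}^{1/2}$, so the new residuals tend to zero uniformly. Also $|x_i^\top b|/(1+\beta)\le\{hS(y)\}^{1/2}$. We may thus assume that $S(y)\to1$ and $|r|_\infty\to0$.

Lemma 3.1 now gives $\operatorname{Var}(U_T)\le C|r|_\infty^2\to0$. Together with (A.13), this gives $W_T\to2$ in probability. By Lemma 2.3 and bounded convergence, for every real $t$,
$$\big|\mathbb Ee^{\mathrm it(\hat\mu-\mu)}\big|^2=\mathbb Ee^{\mathrm ity^\top\sigma}\to e^{-t^2}.$$

The variables $\hat\mu-\mu$ have mean zero and bounded variance. They are therefore tight, and every subsequential limit has mean zero. The difference of two independent copies of such a limit is $\mathcal N(0,2)$. By (F4), the limit is $\mathcal N(0,1)$.

*Variance estimation.* Return to the untruncated $y$, with $V_a=1$. Put
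$$\hat\Gamma=\sum_iZ_i(1-\pi_i)A_i,\qquad \hat\xi=\sum_iZ_i(1-\pi_i)e_i\tilde x_i .$$
Their means are $I$ and $0$. Lemma 3 gives $\|\hat\Gamma-I\|=o_p(1)$ and $\mathbb E|\hat\xi|^2\le Ch$.

The sample regression coefficients on $\tilde x_i$ differ from the population coefficients by $\hat\Gamma^{-1}\hat\xi$. So the sample slope $\hat b$ satisfies $|\hat b-b|=o_p(1)$, and
$$\hat V_B=\sum_iZ_i(1-\pi_i)e_i^2-\hat\xi^\top\hat\Gamma^{-1}\hat\xi,\qquad \hat V_H-\hat V_B=\{1+o_p(1)\}|\hat b|^2 .$$
In the sum, the terms with $|e_i|>\eta$ have total mean $o(1)$. The others have total mean $V_B+o(1)$ and variance at most $C\eta^2$. Hence $\hat V_B=V_B+o_p(1)$. Since $\alpha|b|^2\le1$, it follows that $\hat V_a=V_B+\alpha|b|^2+o_p(1)=1+o_p(1)$. $\square$

## B. Proof of Theorem 4.1

We construct the population, identify the design, and then estimate its normalizing constant. In this section, samples are coded by $z=2Z-\mathbf 1\in\{\pm1\}^N$.

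*The population.* Let $m$ be the largest odd integer not exceeding $N/(4K)$. Take $K$ disjoint blocks of size $m$ and a further block of size $N/4$. At least $N/2$ units remain. Let $g_k\in\mathbb R^N$ have entries $\pm1$ on the $k$th block, with sum one. Let $f$ have entries $\pm1$ on the further block, with sum zero. Each vector vanishes outside its block.

If $K$ is fixed, put $q=N/4$. If $K\to\infty$, put $\delta=K^{-\gamma/2}$ and let $q$ be an even integer nearest to $(NK\delta)^{1/2}$. In the second case, eventually $m\ge\delta^{-2}/5$ and $K\ge\delta^{-2}$, and $q=o(N)$. In both cases $q/N^{1/2}\to\infty$.

Take $B_k=g_k-f/q$ and $Y=f$. Put $s_k=g_k^\top z$, which is odd, and $t=f^\top z/q$. Then
$$B_k^\top z=s_k-t,\qquad \hat\mu-\mu=qt .$$

The centered vectors $B_k$ have Gram matrix $mI+\{N/(4q^2)-1/N\}\mathbf{11}^\top$. In operator norm, this differs from $mI$ by $O(m\delta)$ when $K\to\infty$, and by $o(m)$ when $K$ is fixed. On $\{\sum_iz_i=0\}$ we therefore have
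$$M=\frac{1+O(\delta)}{m}\sum_k(s_k-t)^2, \tag{B.1}$$
with $o(1)$ in place of $O(\delta)$ for fixed $K$.

The centered rows have bounded norm, so $h\le C/m=O(K/N)$ and Assumption 1.1 holds. The projection of $f$ on the centered $B_k$ has squared norm at most $(2K/m)\{N/(4q)\}^2=o(N)$. It follows that $V_a\sim N/4$ and $\max_i|e_i|=o(N^{1/2})$, so Assumption 2 holds. Also $\hat V_a\le N/2$ for every sample.

It now suffices to prove that $\Pr(|t|\ge1/2)\ge1/2$, and that this probability tends to one if $K\to\infty$ or $a=0$.

*The design.* There is a sample with $s_1=\dots=s_K=t=1$, because the remaining units can always be used to make $\sum_iz_i=0$. This sample and its complement have $M=0$, so the program is feasible for every $a\ge0$.

By symmetry, $p_\beta\propto e^{-\beta M/2}1\{\sum_iz_i=0\}$ has marginals $1/2$. Its mean imbalance decreases continuously to zero as $\beta\to\infty$. So for $a>0$ the solution is some $p_\beta$ with $\mathbb E_{p_\beta}M\le a$.

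Since the $s_k$ are odd, (B.1) and Markov's inequality give $\Pr(|t|<1/2)\le8ma/K$ under any feasible design. This settles the case $a=0$, and the case of fixed $K$ with $c$ small. From now on, $K\to\infty$ and $\beta=\lambda m<\infty$.

*Bounds on the normalizing constant.* Let $\Pr_0$ be the uniform distribution on $\{\pm1\}^N$. Under it, $s_1,\dots,s_K,t$ are independent. With $p_*=\Pr_0(s_k=1)$, standard bounds on binomial coefficients give
$$p_*e^{-Cj^2/m}\le\Pr\nolimits_0(s_k=j)\le p_*\quad\text{for odd }|j|\le m,$$
$$\Pr\nolimits_0(|t-1|\le\delta)\ge c\,\delta qN^{-1/2}e^{-Cq^2/N}\ge e^{-C'K\delta}.$$

Let $L$ be the sum of $z$ over all $K+1$ blocks. Given the signs in the blocks, the probability of $\sum_iz_i=0$ lies between $cN^{-1/2}e^{-CL^2/N}$ and $CN^{-1/2}$.

Given $s_k$, the products $g_{ki}z_i$ are exchangeable within block $k$. The sum of $z$ over that block thus has conditional mean $s_k/m$ and variance at most $2m$. Likewise, the sum over the further block has conditional mean zero and variance at most $N/2$. Hence $\mathbb E_0(L^2\mid s,t)\le N+K\sum_ks_k^2/m^2$. By Jensen's inequality,
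$$cN^{-1/2}e^{-C\sum_ks_k^2/m}\le\Pr\nolimits_0\Big(\sum_iz_i=0\,\Big|\,s,t\Big)\le CN^{-1/2}.$$

For $E\subset\mathbb R$, define
$$\Xi_\lambda(E)=N^{1/2}p_*^{-K}\,\mathbb E_0\Big[e^{-\beta M/2}\,1\Big\{\sum_iz_i=0,\ t\in E\Big\}\Big],$$
so that $p_\beta(t\in E)=\Xi_\lambda(E)/\Xi_\lambda(\mathbb R)$. Put $\lambda_\pm=(1\pm C\delta)\lambda$. The preceding bounds and (B.1) give
$$\Xi_\lambda(E)\le C\sup_{t\in E}\Big\{\sum_{j\text{ odd}}e^{-\lambda_-(j-t)^2/2}\Big\}^K, \tag{B.2}$$
$$\Xi_\lambda(\mathbb R)\ge e^{-CK\delta}\inf_{|t-1|\le\delta}\Big\{\sum_{j\text{ odd},\,|j|\le m}e^{-Cj^2/m-\lambda_+(j-t)^2/2}\Big\}^K. \tag{B.3}$$

*Large $\lambda$.* Suppose that $\lambda>100$. For $|t|<1/2$, the sum in (B.2) is at most $3e^{-\lambda/10}$. Keeping only $j=1$ in (B.3) gives
$$p_\beta(|t|<1/2)\le C\big(3e^{-\lambda/10+\lambda\delta^2+C\delta}\big)^K\to0 .$$

*Moderate $\lambda$.* Suppose that $\lambda_1\le\lambda\le100$, where $\lambda_1=2\pi^2/(\gamma\log K)$. Then $e^{-\pi^2/(2\lambda)}\ge\delta^{1/2}$. Poisson summation gives
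$$\sum_{j\text{ odd}}e^{-\lambda(j-t)^2/2}=\Big(\frac{\pi}{2\lambda}\Big)^{1/2}\vartheta_\lambda(t),\qquad \vartheta_\lambda(t)=1+2\sum_{l\ge1}e^{-\pi^2l^2/(2\lambda)}\cos\{\pi l(t-1)\}.$$
The function $\vartheta_\lambda(t)$ and its first derivatives in $t$ and $\lambda$ are bounded for $0<\lambda\le200$. It is largest at $t=1$, where it is at least one. For $|t|<1/2$, the term $l=1$ shows that $\vartheta_\lambda(t)\le\vartheta_\lambda(1)-2\delta^{1/2}$.

In (B.3), use $1\{|j|\le m\}e^{-Cj^2/m}\ge1-Cj^2/m$. The resulting relative loss is $O\{1/(\lambda m)\}=O(\delta)$. Therefore
$$\Xi_\lambda(\mathbb R)=\Big(\frac{\pi}{2\lambda}\Big)^{K/2}\vartheta_\lambda(1)^Ke^{O(K\delta)}, \tag{B.4}$$
$$\Xi_\lambda\big((-\tfrac12,\tfrac12)\big)\le C\Big(\frac{\pi}{2\lambda}\Big)^{K/2}\big\{\vartheta_\lambda(1)-2\delta^{1/2}+C\delta\big\}^K .$$
The ratio of the second quantity to the first is at most $C\exp(-cK\delta^{1/2})$. We have shown that $p_\beta(|t|<1/2)\to0$ uniformly over $\lambda\ge\lambda_1$.

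*A small tolerance forces $\lambda\ge\lambda_1$.* Put $\beta_1=\lambda_1m$. Since $\vartheta_{2\lambda_1}(1)\to1$, Jensen's inequality and (B.4) give
$$\exp\big(-\tfrac12\beta_1\mathbb E_{p_{\beta_1}}M\big)\le\frac{\Xi_{2\lambda_1}(\mathbb R)}{\Xi_{\lambda_1}(\mathbb R)}\le\{2^{-1/2}+o(1)\}^K .$$
Thus eventually
$$\mathbb E_{p_{\beta_1}}M\ge\frac{K}{2\beta_1}=\frac{\gamma K\log K}{4\pi^2m}.$$
Because $h\le C/m$, the right side exceeds $cKh\log(2K)$ for a sufficiently small $c$ depending only on $\gamma$. The mean imbalance decreases in $\beta$, so every $a\le cKh\log(2K)$ has $\beta>\beta_1$. This completes the proof. $\square$
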